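\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Vol}{\operatorname{Vol}}
\renewcommand{\bar}{\overline}
\renewcommand{\phi}{\varphi}

\newtheoremstyle{colon}{\bigskipamount}{\bigskipamount}%
  {\normalfont}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\par\noindent{\bf Proof:}\ }%
  {\ \rule{4pt}{4pt}\par\bigskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Holomorphic volume forms on compact\\[3mm]
HKT-manifolds and their phase}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
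\end{center}

\begin{center}
\begin{minipage}{0.75\linewidth}\small
{\bf Abstract}\\
Let $M$ be a compact HKT-manifold carrying a holomorphic volume form.
By a theorem of Verbitsky, its Obata holonomy lies in $SL(n,\HH)$.
We prove this theorem by applying Stokes' formula once, to show that
the phase of the volume form is constant. The proof uses no Hodge
theory, no curvature and no change of metric. In the Appendix the
argument is extended to quaternionic Gauduchon metrics, where the
result is due to Fusi and Gentili.
\end{minipage}
\end{center}

{\small\tableofcontents}

\section{Obata holonomy and holomorphic volume forms}

Let $M$ be a connected manifold of real dimension $4n$. A
{\bf hypercomplex structure} on $M$ consists of integrable complex
structures $I,J,K$ with $IJ=-JI=K$. Exactly one torsion-free
connection $\nabla$ makes all three of them parallel (\cite{Ob}); it
is known as {\bf the Obata connection}.

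Bidegrees and Dolbeault operators refer to $I$ unless we say
otherwise. A {\bf holomorphic volume form} is a closed
$(2n,0)$-form without zeros. This is the same thing as a holomorphic
trivialization of the canonical bundle $K(M,I)=\Lambda^{2n,0}(M)$.

The group $SL(n,\HH)$ consists of the elements of $GL(n,\HH)$ which
act as the identity on the line $\Lambda^{2n,0}(\HH^n)$. Thus
$\Hol(\nabla)\subset SL(n,\HH)$ precisely when $M$ carries a non-zero
parallel $(2n,0)$-form. Since $\nabla$ has no torsion, such a form is
closed, and $K(M,I)$ is then holomorphically trivial.

M.~Verbitsky proved the converse for compact manifolds with an
HKT-metric (\cite[Theorem 2.3]{V2}). He deduced it from the Hodge
theory of $K(M,I)^{1/2}$-valued forms built in \cite{V1}.
A.~Andrada and A.~Tolcachier showed that the converse fails for
general compact hypercomplex manifolds (\cite{AT}). E.~Fusi and
G.~Gentili found a second proof, valid for all quaternionic
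Gauduchon metrics (\cite{FG}, Theorem 1.1 and the comment after it).
It passes through a curvature invariant, the first quaternionic
Bott--Chern class.

In this paper we prove Verbitsky's theorem directly from the
definitions (Theorem \ref{main}). The relation to the earlier
arguments is described in Remark \ref{compare}.

\bigskip

We let $J$ act on complex-valued forms by
\[
(J\eta)(v_1,\dots,v_k):=\eta(Jv_1,\dots,Jv_k).
\]
This action is multiplicative, commutes with complex conjugation, and
takes bidegree $(p,q)$ to $(q,p)$. It fixes every $4n$-form, because
$\det J=1$. A form $\eta$ is called {\bf $J$-real} if
$J\bar\eta=\eta$.

The connection will enter only through the following known
observation (cf.\ \cite[Theorem 3.2]{BDV}).

\begin{claim}\label{parallel}
A $J$-real holomorphic volume form $\Theta$ on a hypercomplex
manifold satisfies $\nabla\Theta=0$.
\end{claim}

\begin{pf}
Since $\nabla I=0$, we have $\nabla\Theta=\tau\otimes\Theta$ for a
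complex 1-form $\tau$. For a real vector $v$, the operator $\nabla_v$
commutes with $\eta\mapsto J\bar\eta$, so $\tau$ is real. Since
$\nabla$ is torsion-free,
$0=d\Theta=\tau\wedge\Theta=\tau^{0,1}\wedge\Theta$.
Hence $\tau^{0,1}=0$, and by reality $\tau=0$.
\end{pf}

\section{HKT-metrics and the phase of a volume form}

A Riemannian metric $g$ on a hypercomplex manifold is
{\bf quaternionic Hermitian} if $I$, $J$ and $K$ are $g$-orthogonal.
To such a metric one attaches the form
\[
\Omega:=g(J\cdot,\cdot)+\ii g(K\cdot,\cdot).
\]
The operator $J$ preserves the first summand and changes the sign of
the second, so $J\Omega=\bar\Omega$.

Any unit tangent vector $e_1$ can be completed to an orthonormal basis
$e_a$, $Ie_a$, $Je_a$, $Ke_a$, $a=1,\dots,n$. In the dual basis
$x_a,y_a,z_a,t_a$,
\begin{equation}\label{frame}
\Omega=\sum_{a=1}^n p_a\wedge q_a,\qquad
p_a:=x_a+\ii y_a,\quad q_a:=z_a+\ii t_a.
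\end{equation}
The covectors $p_a,q_a$ form a basis of $\Lambda^{1,0}$. Therefore
$\Omega$ has type $(2,0)$, the form $\Omega^n$ has no zeros, and
$\Vol:=\Omega^n\wedge\bar\Omega^n$ is a real volume form. We orient
$M$ by $\Vol$.

\begin{definition}
(\cite{HP}, \cite{GP}) We say that $g$ is {\bf HKT} when
$\partial\Omega=0$.
\end{definition}

We need two standard facts of linear algebra, which hold for any
quaternionic Hermitian metric.

\begin{lemma}\label{linear}
Put $P:=\Omega^{n-1}\wedge\bar\Omega^n$.
\begin{description}
\item[(i)] If $\gamma$ is a real 2-form and $J\gamma=\gamma$, then
$\gamma\wedge P$ is real.
\item[(ii)] If $\xi$ is a real 1-form, then
$J\xi\wedge\xi\wedge P=\frac1{4n}|\xi|^2\Vol$.
\end{description}
\end{lemma}

\begin{pf}
(i) We have $JP=\bar P$, and $J$ fixes $4n$-forms. Hence
$\gamma\wedge P=J(\gamma\wedge P)=\gamma\wedge\bar P$.

(ii) At a given point, choose the basis so that $\xi=|\xi|x_1$. As
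$Jx_1=-z_1$, we get $J\xi\wedge\xi=|\xi|^2x_1\wedge z_1$. Only the
$(2,0)$-part $\frac14|\xi|^2p_1\wedge q_1$ of this form survives
multiplication by $\bar\Omega^n$, and
$p_1\wedge q_1\wedge\Omega^{n-1}=\frac1n\Omega^n$ by \eqref{frame}.
\end{pf}

\begin{theorem}\label{main}
(Verbitsky, \cite{V2})
Suppose that a compact hypercomplex manifold $(M,I,J,K)$ of real
dimension $4n$ has an HKT-metric, and that $K(M,I)$ is
holomorphically trivial. Then $\Hol(\nabla)\subset SL(n,\HH)$.
\end{theorem}

\begin{pf}
Let $\Phi=f\Omega^n$ be a holomorphic volume form, and let $u:=f/|f|$
be its {\bf phase}. We show that $u$ is constant.

The form $\Omega^{n-1}\wedge\bar\Phi$ is closed. Indeed,
$d\bar\Phi=0$ and $\partial\Omega=0$, while
$\bar\partial\Omega\wedge\bar\Phi$ vanishes because its bidegree is
$(2,2n+1)$. By Stokes' formula,
\begin{equation}\label{stokes}
\int_M d(Jdu)\wedge\Omega^{n-1}\wedge\bar\Phi=0.
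\end{equation}
Locally $u=e^{\ii\phi}$ with $\phi$ real, and the real 1-form
$\xi:=d\phi$ is globally defined. From $du=\ii u\,\xi$ we get
\[
d(Jdu)=u\left(J\xi\wedge\xi+\ii d(J\xi)\right).
\]
Since $u\bar\Phi=|f|\,\bar\Omega^n$, equation \eqref{stokes} reads
\begin{equation}\label{split}
\int_M|f|\,J\xi\wedge\xi\wedge P
\;+\;\ii\int_M|f|\,d(J\xi)\wedge P=0.
\end{equation}
Up to sign, $d(J\xi)=d(Jd\phi)$ is the form $dd^c\phi$ on the complex
manifold $(M,J)$. It is real and of type $(1,1)$ for $J$, hence
$J$-invariant. By Lemma \ref{linear} (i), the second integral in
\eqref{split} is real. Taking the real part of \eqref{split} and
using Lemma \ref{linear} (ii), we find
\[
\int_M|f|\,|\xi|^2\Vol=0.
\]
Thus $\xi=0$, and $u$ is constant.

It follows that $u^{-1}\Phi=|f|\,\Omega^n$ is a holomorphic volume
form. It is $J$-real, so it is parallel by Claim \ref{parallel}.
Therefore $\Hol(\nabla)\subset SL(n,\HH)$.
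\end{pf}

\begin{remark}\label{compare}
The closest earlier arguments are those of \cite{GT} and \cite{FG}.
Both concern the $(1,0)$-form $\theta$ defined by
$\partial\bar\Omega^n=\theta\wedge\bar\Omega^n$, and the curvature
term $\partial_J\theta$, where $\partial_J:=J^{-1}\bar\partial J$.
Gentili and Tardini show by an integration by parts that
$\partial_J\theta=0$ forces $\theta=0$ on a compact HKT-manifold
(\cite[Section 3.2]{GT}). Fusi and Gentili use the $J$-reality of
$\partial_J\theta$, known from \cite{V1}, and identify this form with
the $J$-anti-invariant part of the Chern--Ricci form. They prove that
its quaternionic Bott--Chern class vanishes if $K(M,I)$ is trivial,
and that this vanishing, together with the hypothesis on the metric,
reduces the holonomy. Taking the phase as a test function in
\eqref{stokes} makes these steps unnecessary. The only second order
term in \eqref{split} is purely imaginary, so it never has to be
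computed.

Integration against the conjugate of a holomorphic volume form is a
familiar device when that form is already known to be $J$-real. It
appears in \cite[Theorem 3.6]{AV}, whose proof also contains the
argument used for Lemma \ref{linear} (i). Our use of $dd^c$ on $(M,J)$
is a version of the well-known fact that $\partial\partial_J\phi$ is
$J$-real for real $\phi$.
\end{remark}

\section{Appendix. Quaternionic Gauduchon metrics}

Nothing above depends on this Appendix. Its purpose is to show that
the same method gives the generalization of Theorem \ref{main}
obtained in \cite{FG}.

\begin{definition}
(\cite{GLV}) A quaternionic Hermitian metric is
{\bf quaternionic Gauduchon} if $\partial\partial_J\Omega^{n-1}=0$.
\end{definition}

Every HKT-metric has this property, because
$\partial_J\Omega^{n-1}=J^{-1}\,\bar{\partial\Omega^{n-1}}$.

\begin{proposition}\label{gauduchon}
(Fusi--Gentili, \cite{FG})
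Theorem \ref{main} remains true with a quaternionic Gauduchon metric
in place of an HKT-metric.
\end{proposition}

\begin{pf}
Keep the notation $\Phi,f,u,\xi$. The HKT condition served only to
establish \eqref{stokes}, so it suffices to prove that equation.
The $(2n-1,0)$-form $\eta:=\partial_J\Omega^{n-1}$ satisfies
$\partial\eta=0$ and $J\bar\eta=\partial\Omega^{n-1}$. By the first
identity, $\eta\wedge\bar\Phi$ is closed, and so
\[
0=\int_M du\wedge\eta\wedge\bar\Phi
 =\ii\int_M|f|\,\xi\wedge\eta\wedge\bar\Omega^n.
\]
Conjugate the last integrand and apply $J$, which fixes $4n$-forms.
By the second identity, this gives
\[
\int_M|f|\,J\xi\wedge\partial\Omega^{n-1}\wedge\bar\Omega^n=0.
\]
Integrating by parts, we conclude that
\begin{align*}
\int_M d(Jdu)\wedge\Omega^{n-1}\wedge\bar\Phi
&=\int_M Jdu\wedge\partial\Omega^{n-1}\wedge\bar\Phi\\
&=\ii\int_M|f|\,J\xi\wedge\partial\Omega^{n-1}\wedge\bar\Omega^n=0.
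\end{align*}
This is \eqref{stokes}.
\end{pf}

\begin{remark}
A compact manifold with Obata holonomy in $SL(n,\HH)$ always has a
quaternionic Gauduchon metric (\cite{GLV}). The hypotheses of
Proposition \ref{gauduchon} are therefore necessary as well as
sufficient.
\end{remark}

\end{document}
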